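\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\weakto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}
\begin{center}
  ~\vskip7mm
  {\Large\bf A short derivation of the corrector equations\\[3mm]
    for a perforated sound absorbing wall}\\[8mm]
  {\large Claude. Autonomous unpublished manuscript}\\[5mm]
\end{center}

\begin{center}
  \begin{minipage}[c]{0.85\textwidth}
    {\bf Abstract:} Donato, Lamacz, and Schweizer determined the first
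    order effect of a thin resonator strip that is coupled to a planar
    Helmholtz problem through channels of period $\eps$ and width of
    order $\eps^3$. We give a short proof of their theorem. The
    equation is tested with one explicit function, and the only
    delicate term is evaluated by contracting a strip onto the channel
    openings. The proof needs no limit measures, no compactness in the
    periodicity cell, and no regularity estimates. Two of the original
    hypotheses are dropped.
  \end{minipage}\\[2mm]
\end{center}

\section{Introduction}

A perforated panel, mounted at a small distance from a rigid wall, acts
as an acoustic resonator: the air in the holes oscillates against the
air behind the panel. Donato, Lamacz, and Schweizer \cite{DLS} studied
a model in which the panel, the gap, and the spacing of the holes have
size $\eps$, while the holes have a width of order $\eps^3$. They
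showed that the panel is invisible at leading order. Their main theorem
identifies the correction of order $\eps$, which is driven by an
ordinary differential equation along the wall.

The difficulty is to relate the values of the solution at the tiny
channel openings to macroscopic quantities. We show that the
fundamental theorem of calculus and the Cauchy--Schwarz inequality
suffice for this step. The theorem then follows from a single use of
the weak formulation. From the theory of Sobolev spaces we use only
textbook facts: the density of smooth functions and the trace theorem
on rectangles, and absolute continuity on almost every line.

\paragraph{\bf Geometry.}

We adopt the setting and notation of \cite{DLS}, see Figure
\ref{fig:geometry}. Fix $a,b,L,V,\alpha>0$ and put
\[
  I := (0,a)\,,\qquad \Omega_0 := I\times(-b,0)\,,\qquad
  \Gamma_0 := I\times\{0\}\,.
\]
We do not distinguish between $I$ and $\Gamma_0$; in integrals over
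$\Gamma_0$, functions on $\Omega_0$ stand for their traces. The
parameter $\eps$ runs through a sequence $\eps\to 0$ with
$a/\eps\in\N$, and we may assume $\alpha\eps^2<1$ and $V\eps<b$. For
$0<\delta\le 1$, the set
\begin{equation}\label{eq:M}
  M_{\eps,\delta} := \bigcup_{k=0}^{a/\eps-1}
  (k\eps,\,k\eps+\delta\eps)\ \subset\ I
\end{equation}
covers the fraction $\delta$ of every period. The channels, the
resonator strip, and the air-filled domain are
\[
  C_\eps := M_{\eps,\alpha\eps^2}\times[0,L\eps]\,,\quad
  S_\eps := I\times(L\eps,(L+V)\eps)\,,\quad
  \Omega_\eps := \Omega_0\cup C_\eps\cup S_\eps\,.
\]
In particular, $|C_\eps| = a\alpha L\eps^3$ and $|S_\eps| = aV\eps$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.85]
    \fill[gray!25] (0,-1.8) rectangle (8,0);
    \fill[gray!25] (0,0.8) rectangle (8,1.7);
    \foreach \x in {0,...,7}
      {\fill[gray!70] (\x,0) rectangle (\x+0.12,0.8);}
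    \node at (4,-0.9) {$\Omega_0$};
    \node at (4,1.25) {$S_\eps$};
    \node[left] at (0,0.4) {$C_\eps$};
    \draw[<->] (8.3,0) -- (8.3,0.8) node[midway,right] {$L\eps$};
    \draw[<->] (8.3,0.8) -- (8.3,1.7) node[midway,right] {$V\eps$};
    \draw[<->] (6,-0.2) -- (7,-0.2) node[midway,below] {$\eps$};
  \end{tikzpicture}
  \caption{\small The domain $\Omega_\eps$. Each channel has the width
    $\alpha\eps^3$.}
  \label{fig:geometry}
\end{figure}

\paragraph{\bf Main results.}

Let $\omega>0$, and let $f\in L^2(\R^2)$ vanish outside $\Omega_0$. We
consider solutions $u^\eps\in H^1(\Omega_\eps)$ of
$-\Delta u^\eps-\omega^2u^\eps=f$ with homogeneous Neumann conditions,
that is,
\begin{equation}\label{eq:HH}
  \int_{\Omega_\eps}\big(\nabla u^\eps\cdot\nabla\Phi
  -\omega^2u^\eps\Phi\big) = \int_{\Omega_0} f\,\Phi
  \qquad\text{for all }\Phi\in H^1(\Omega_\eps)\,.
\end{equation}
We start with the leading order. The statement and its argument are
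those of \cite[Theorem 1.1]{DLS}; we include both for completeness.

\begin{theorem}[Leading order]\label{thm:0}
  Let $u^\eps$ solve \eqref{eq:HH}, let
  $\|u^\eps\|_{H^1(\Omega_\eps)}$ be bounded, and let
  $u^\eps|_{\Omega_0}\weakto u$ in $H^1(\Omega_0)$. Then
  \begin{equation}\label{eq:u}
    \int_{\Omega_0}\big(\nabla u\cdot\nabla\fhi-\omega^2u\,\fhi\big)
    = \int_{\Omega_0}f\,\fhi
    \qquad\text{for all }\fhi\in C^1(\bar\Omega_0)\,.
  \end{equation}
\end{theorem}

\begin{proof}
  Extend $\fhi$ by $\fhi(x_1,0)$ for $x_2>0$ and insert it in
  \eqref{eq:HH}. By the Cauchy--Schwarz inequality, the integral over
  $C_\eps\cup S_\eps$ is $O(\sqrt\eps)$. The integral over $\Omega_0$
  converges to the left hand side of \eqref{eq:u}.
\end{proof}

The next order is described by the vertical mean in the strip and by
the rescaled deviation in $\Omega_0$,
\begin{equation}\label{eq:v-w}
  v^\eps(x_1) := \frac1{V\eps}\int_{L\eps}^{(L+V)\eps}
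  u^\eps(x_1,x_2)\,dx_2\,,\qquad
  w^\eps := \frac{u^\eps-u}{\eps}\,.
\end{equation}

\begin{assumption}\label{ass}
  There are $v\in L^2(I)$ and $w\in W^{1,1}(\Omega_0)$ such that
  $v^\eps\weakto v$ in $L^2(I)$ and $w^\eps\weakto w$ weak-$*$ in
  $BV(\bar\Omega_0)$. The latter means that $w^\eps\to w$ in
  $L^1(\Omega_0)$ and
  $\int_{\Omega_0}\nabla w^\eps\cdot\phi\to\int_{\Omega_0}\nabla
  w\cdot\phi$ for every $\phi\in C(\bar\Omega_0;\R^2)$.
\end{assumption}

\begin{remark}\label{rem:ass}
  These convergences are also hypotheses in \cite[Assumption
  1.2]{DLS}. There it is required in addition that $v\in H^1(I)$ and
  that $\eps^{-2}\int_{C_\eps}|\del_2u^\eps|$ is bounded. We need
  neither condition.
\end{remark}

\begin{theorem}[Corrector equations]\label{thm:main}
  Let $u^\eps$ and $u$ be as in Theorem \ref{thm:0}, and let Assumption
  \ref{ass} hold. Then $v\in H^2(I)\subset W^{2,1}(I)$, and
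  \begin{equation}\label{eq:v}
    -\del_1^2v+\Big(\frac{\alpha}{LV}-\omega^2\Big)v
    = \frac{\alpha}{LV}\,u|_{\Gamma_0}\quad\text{in } I\,,\qquad
    \del_1v(0)=\del_1v(a)=0\,.
  \end{equation}
  The corrector $w$ is a weak solution of
  \begin{equation}\label{eq:w}
    \begin{aligned}
      -\Delta w-\omega^2w &= 0 &&\text{in }\Omega_0\,,\\
      \del_nw &= V(\del_1^2+\omega^2)v &&\text{on }\Gamma_0\,,\\
      \del_nw &= 0 &&\text{on }\del\Omega_0\setminus\Gamma_0\,.
    \end{aligned}
  \end{equation}
  More precisely, all $\fhi\in C^1(\bar\Omega_0)$ and
  $\psi\in C^1(\bar I)$ satisfy
  \begin{align}
    \int_{\Omega_0}\big(\nabla w\cdot\nabla\fhi-\omega^2w\,\fhi\big)
    &= -V\int_{\Gamma_0}\big(\del_1v\,\del_1\fhi
      -\omega^2v\,\fhi\big)\,,\label{eq:w-weak}\\
    \int_{\Gamma_0}\del_1v\,\del_1\psi
    +\Big(\frac{\alpha}{LV}-\omega^2\Big)\int_{\Gamma_0}v\,\psi
    &= \frac{\alpha}{LV}\int_{\Gamma_0}u\,\psi\,.\label{eq:v-weak}
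  \end{align}
\end{theorem}

By Remark \ref{rem:ass}, this contains the main result \cite[Theorem
1.4]{DLS}. The proof is completed at the end of Section
\ref{sec:limit}.

\paragraph{\bf Interpretation of the main result.}

The quantity $\frac\alpha L(v-u)$ is the rescaled flux between the room
and the strip. It occurs twice: as the source in
$V(\del_1^2+\omega^2)v=\frac\alpha L(v-u)$, and as the Neumann datum of
$w$. For this reason both equations can be obtained from one identity.
As explained in \cite{DLS}, the operator in \eqref{eq:v} degenerates
when $\omega$ approaches $\sqrt{\alpha/(LV)}$, so that $\eps w$ can be
significant although $\eps$ is small.

\paragraph{\bf Literature.}

The only earlier proof of the corrector equations that we know is the
one in \cite{DLS}. It introduces limit measures for the flux and for
its absolute value, and identifies the former on intervals. The values
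at the openings are found by a compactness argument for averaged cell
functions, followed by an adaptation of \cite[Lemma A.1]{LS}, which
rests on uniform $H^2$-estimates. Lemma \ref{lem:contract} below
replaces all these steps. From \cite{DLS} we keep the idea of testing
with a function that is affine along the channels, and the idea of
writing the flux as a difference of values at the two ends.

Thin layers with narrow passages also occur in the thick Neumann sieve
problem, see \cite{DelVecchio} and \cite{Kh}. Closest to our method is
the work of Cardone and Khrabustovskyi \cite{CK15,CK17} on domains with
``rooms and passages''. They also use test functions that are affine in
the passages, and they compare the mean over an opening with the mean
over a cell at the cost of a logarithm, see \cite[Lemma 3.1]{CK17},
which builds on \cite[Lemma 3.1]{CK15}. An estimate of the type of
Lemma \ref{lem:contract} is therefore known, even with a better power
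of the logarithm.

Our contribution is to reduce the theorem of \cite{DLS} to such an
estimate, and to prove the estimate in one step for a whole strip. The
proof varies the classical integration along segments that gives the
Poincar\'e inequality on convex sets, cf.\ \cite[Lemma 7.16]{GT}. We
apply it to the product of solution and test function, which avoids the
cut-off functions and cellwise constant approximations of \cite{CK17}.
No result of the cited works is used in the proofs.

\section{Preliminaries and the flux through the channels}

\subsection{Orders of magnitude}

The following serves only as motivation. If $u^\eps$ is close to $u$ at
the lower end of a channel and close to $v$ at the upper end, then
$\del_2u^\eps\approx(v-u)/(L\eps)$ in the channel. The openings cover
the fraction $\alpha\eps^2$ of the wall, so the flux per unit length is
about $\eps\frac\alpha L(v-u)$, as observed in \cite{DLS}.

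One has to justify that such small openings see the values $u$ and $v$.
In two dimensions, passing from a cell to a small segment costs only a
logarithm. This loss is harmless, since averaging over a strip of
thickness $\eps$ gains a factor $\sqrt\eps$.

\subsection{Averages over the openings}

On the strip $R_\eps := I\times(0,V\eps)$ we compare, for
$g\in H^1(R_\eps)$ and $0<\delta\le1$, the two quantities
\begin{equation}\label{eq:AB}
  A(g) := \frac1{V\eps}\int_{R_\eps}g\,,\qquad
  B_\delta(g) := \frac1\delta\int_{M_{\eps,\delta}}g(x_1,0)\,dx_1\,.
\end{equation}

\begin{lemma}[Contraction of the strip]\label{lem:contract}
  With $K:=(1+V)\sqrt{a/V}$, every $g\in H^1(R_\eps)$ and every
  $\delta\in(0,1]$ satisfy
  \begin{equation}\label{eq:contract}
    |A(g)-B_\delta(g)| \le K\sqrt\eps\,\big(2+|\ln\delta|\big)\,
    \|\nabla g\|_{L^2(R_\eps)}\,.
  \end{equation}
\end{lemma}

\begin{proof}
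  Both sides are continuous on $H^1(R_\eps)$, so we may assume
  $g\in C^1(\bar R_\eps)$. For $t\in[0,1]$ we set
  $\lambda_t:=t+(1-t)\delta$ and shrink every cell towards its lower
  left corner (Figure \ref{fig:contract}):
  \[
    T_t(k\eps+s,\,x_2) := (k\eps+\lambda_ts,\ t\,x_2)\,,\qquad
    0\le s<\eps\,,\quad k=0,\dots,a/\eps-1\,.
  \]
  The function $m(t):=A(g\circ T_t)$ is of class $C^1$, with
  \[
    m(1)=A(g)\,,\qquad
    m(0)=\sum_k\int_0^\eps g(k\eps+\delta s,0)\,ds=B_\delta(g)\,.
  \]
  For $t>0$, the map $T_t:R_\eps\to R_\eps$ is injective and has the
  Jacobian $t\lambda_t$ on every cell. Its velocity
  $\del_tT_t=((1-\delta)s,x_2)$ has length at most $(1+V)\eps$. The
  Cauchy--Schwarz inequality, with $|R_\eps|=aV\eps$, and a change of
  variables give
  \[
    |m'(t)| \le \frac{1+V}{V}\int_{R_\eps}|\nabla g|\circ T_t
    \le \frac{K\sqrt\eps}{\sqrt{t\lambda_t}}\,
    \|\nabla g\|_{L^2(R_\eps)}\,.
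  \]
  We integrate over $t$. Since $\lambda_t\ge\max\{t,\delta\}$,
  \[
    \int_0^1\frac{dt}{\sqrt{t\lambda_t}}
    \le \int_0^\delta\frac{dt}{\sqrt{t\delta}}
    +\int_\delta^1\frac{dt}{t} = 2+|\ln\delta|\,.\qedhere
  \]
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=1.0]
    \foreach \x in {0,1,2}
    {
      \filldraw[fill=gray!40] (\x,0) rectangle (\x+1,1);
      \fill[gray!40] (\x+4.2,0) rectangle (\x+4.8,0.5);
      \draw (\x+4.2,0) rectangle (\x+5.2,1);
      \draw (\x+8.4,0) rectangle (\x+9.4,1);
      \draw[line width=3pt] (\x+8.4,0) -- (\x+8.6,0);
    }
    \node at (1.5,-0.4) {$t=1$};
    \node at (5.7,-0.4) {$t=1/2$};
    \node at (9.9,-0.4) {$t=0$};
  \end{tikzpicture}
  \caption{\small The sets $T_t(R_\eps)$ lead from the full strip to
    the openings.}
  \label{fig:contract}
\end{figure}

\subsection{The limit of the flux}

We can now establish the relation that is called the geometric flow
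rule in \cite{DLS}.

\begin{proposition}[Flux]\label{prop:flux}
  In the situation of Theorem \ref{thm:main}, every
  $\eta\in C^1(\bar I)$ satisfies
  \begin{equation}\label{eq:flux}
    \frac1{L\eps^2}\int_{C_\eps}\eta(x_1)\,\del_2u^\eps
    \ \to\ \frac\alpha L\int_{\Gamma_0}(v-u)\,\eta\,.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\delta:=\alpha\eps^2$ and define, on $R_\eps$,
  \[
    g^+(x):=\eta(x_1)\,u^\eps(x_1,L\eps+x_2)\,,\qquad
    g^-(x):=\eta(x_1)\,u^\eps(x_1,-x_2)\,.
  \]
  Integration along the channels shows that the left hand side of
  \eqref{eq:flux} equals
  $\frac\alpha L\big(B_\delta(g^+)-B_\delta(g^-)\big)$. The norms
  $\|\nabla g^\pm\|_{L^2(R_\eps)}$ are bounded because
  $\|u^\eps\|_{H^1(\Omega_\eps)}$ is bounded, and
  $\sqrt\eps\,|\ln\delta|\to0$. Lemma \ref{lem:contract}, used with the
  fractions $\delta$ and $1$, therefore yields
  \begin{align*}
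    B_\delta(g^+) &= A(g^+)+o(1) = \int_{\Gamma_0}v^\eps\eta+o(1)\,,\\
    B_\delta(g^-) &= A(g^-)+o(1) = B_1(g^-)+o(1)
                    = \int_{\Gamma_0}u^\eps\eta+o(1)\,.
  \end{align*}
  Finally, $v^\eps\weakto v$ in $L^2(I)$ by assumption, and
  $u^\eps|_{\Gamma_0}\weakto u|_{\Gamma_0}$ in $L^2(\Gamma_0)$ by the
  continuity of the trace operator.
\end{proof}

\section{Equations for $v$ and $w$}
\label{sec:limit}

We test the equation with independent functions in the room and in the
strip, and join them linearly along the channels.

\begin{proposition}[Limit identity]\label{prop:identity}
  In the situation of Theorem \ref{thm:main}, let
  $\fhi\in C^1(\bar\Omega_0)$, and let $\psi\in C^2(\bar I)$ with
  $\del_1\psi(0)=\del_1\psi(a)=0$. Then
  \begin{equation}\label{eq:identity}
    \int_{\Omega_0}\big(\nabla w\cdot\nabla\fhi-\omega^2w\,\fhi\big)
    -V\int_{\Gamma_0}v\,(\del_1^2+\omega^2)\psi
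    +\frac\alpha L\int_{\Gamma_0}(v-u)(\psi-\fhi)=0\,.
  \end{equation}
\end{proposition}

\begin{proof}
  With $\eta:=\psi-\fhi(\cdot,0)\in C^1(\bar I)$ we define
  \[
    \Phi(x):=
    \begin{cases}
      \fhi(x) &\text{in }\Omega_0\,,\\
      \fhi(x_1,0)+\frac{x_2}{L\eps}\,\eta(x_1) &\text{in }C_\eps\,,\\
      \psi(x_1) &\text{in }S_\eps\,.
    \end{cases}
  \]
  This function is continuous and piecewise $C^1$ with bounded
  gradient, hence it belongs to $H^1(\Omega_\eps)$. We insert it in
  \eqref{eq:HH}, subtract \eqref{eq:u}, and divide by $\eps$:
  \begin{multline*}
    \int_{\Omega_0}\big(\nabla w^\eps\cdot\nabla\fhi
    -\omega^2w^\eps\fhi\big)
    +\frac1\eps\int_{S_\eps}\big(\del_1u^\eps\,\del_1\psi
    -\omega^2u^\eps\psi\big)
    +\frac1{L\eps^2}\int_{C_\eps}\eta\,\del_2u^\eps\\
    =-\frac1\eps\int_{C_\eps}\big(\del_1u^\eps\,\del_1\Phi
    -\omega^2u^\eps\Phi\big)\,.
  \end{multline*}
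  In $C_\eps$, the functions $\Phi$ and $\del_1\Phi$ are bounded
  independently of $\eps$. By the Cauchy--Schwarz inequality, the right
  hand side is $O(\eps^{-1}|C_\eps|^{1/2})=O(\sqrt\eps)$.

  On the left hand side, an integration by parts in $x_1$ turns the
  second term into $-V\int_{\Gamma_0}v^\eps(\del_1^2+\omega^2)\psi$.
  The first two terms thus converge by Assumption \ref{ass}, and the
  third converges by Proposition \ref{prop:flux}. Their limits are the
  three terms of \eqref{eq:identity}.
\end{proof}

It remains to choose $\fhi=0$ and $\psi=0$ in turn.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  For $\fhi=0$, identity \eqref{eq:identity} reads
  \begin{equation}\label{eq:very-weak}
    V\int_{\Gamma_0}v\,(\del_1^2+\omega^2)\psi
    =\frac\alpha L\int_{\Gamma_0}(v-u)\,\psi\,.
  \end{equation}
  Taking $\psi\in C_c^\infty(I)$, we obtain
  $V(\del_1^2+\omega^2)v=\frac\alpha L(v-u|_{\Gamma_0})$ in the sense
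  of distributions. This is the differential equation in \eqref{eq:v},
  and it shows $v\in H^2(I)$. Two integrations by parts now reduce
  \eqref{eq:very-weak} to $\del_1v(a)\psi(a)=\del_1v(0)\psi(0)$. The
  choices $\psi=1$ and $\psi=\cos(\pi x_1/a)$ give
  $\del_1v(0)=\del_1v(a)=0$, so \eqref{eq:v} holds. We multiply the
  differential equation by an arbitrary $\psi\in C^1(\bar I)$ and
  integrate by parts to find
  \begin{equation}\label{eq:mass}
    -V\int_{\Gamma_0}\big(\del_1v\,\del_1\psi-\omega^2v\,\psi\big)
    =\frac\alpha L\int_{\Gamma_0}(v-u)\,\psi\,,
  \end{equation}
  which is \eqref{eq:v-weak}.

  For $\psi=0$, identity \eqref{eq:identity} reads
  \[
    \int_{\Omega_0}\big(\nabla w\cdot\nabla\fhi-\omega^2w\,\fhi\big)
    =\frac\alpha L\int_{\Gamma_0}(v-u)\,\fhi
    \qquad\text{for all }\fhi\in C^1(\bar\Omega_0)\,.
  \]
  Rewriting the right hand side by \eqref{eq:mass} with the test
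  function $\fhi(\cdot,0)$, we arrive at \eqref{eq:w-weak}, the weak
  form of \eqref{eq:w}.
\end{proof}

\end{document}
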